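\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\Sieg}{\mathfrak S}
\newcommand{\vol}{\mathrm{vol}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

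\title[Mumford-type Shimura curves via local monodromy]{Mumford-type Shimura curves in the Torelli locus\\ via local monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bouchet, Hanselman, Pieper and Schiavone found two explicit families of genus $4$ curves and proved that their Jacobians form Shimura families of Mumford type. We give a short proof of their theorem which can be checked by hand. It rests on the fact that every non-isotrivial family of abelian fourfolds with the same three local monodromies is of Mumford type.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}

The purpose of this article is to give a short proof that two explicit families of Jacobians are instances of Mumford's construction \cite{Mumford}.

That construction yields compact Shimura curves in the moduli space $\mathcal A_4$ whose very general member has endomorphism ring $\ZZ$. Gross asked whether such a fourfold can be a Jacobian. Baldi, Klingler and Ullmo \cite{BKU} showed that it can, without producing equations. The first equations are due to Bouchet, Hanselman, Pieper and Schiavone. In their theorem, $\HH$ is the upper half-plane, $\Delta(p,q,r)$ is a triangle group, and $t$ ranges over $U=\PP^1_\CC\setminus\{0,1,\infty\}$.

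\begin{thm}[\cite{BHPS}]\label{thm:main}
Let $C_{7,t}$ be the hyperelliptic curve $y^2=tf$, where
\begin{align*}
f={}&\Big(t-\frac{27}{16}\Big)x^{10}-\frac{567}{64}x^9-\frac{189}{4}tx^8-\Big(84t^2+\frac{189}{4}t\Big)x^7\\
&-189t^2x^6-\frac{189}{2}t^2x^5+84t^3x^4+108t^3x^3-28t^4x .
\end{align*}
Let $C_{9,t}\subset\PP^3$ be the intersection of the cone $XZ=Y^2$ with the cubic
\begin{align*}
0={}&3W^3+t(t-1)\Big(3(5X^2+6XY+2tYZ+3tZ^2)W+(9-2t)X^3+22tX^2Y\\
&+21tX^2Z+(18t-14t^2)XYZ+t^2XZ^2+6t^2YZ^2+(6t^2-3t^3)Z^3\Big).
\end{align*}
For $n=7,9$ the curves $C_{n,t}$ are smooth of genus $4$, and their Jacobians form a Shimura family of Mumford type. The analytification of the associated Shimura curve is $\Delta(2,3,n)\backslash\HH$.
\end{thm}

The proof in \cite{BHPS} descends the Jacobians to a root stack over a weighted projective line. It obtains the discriminants by computer algebra and finds the degree of the Hodge bundle from the semistable fibers. It then applies a stacky version of the Viehweg--Zuo theorem on the Arakelov equality \cite{VZ}, followed by Moonen's classification of Shimura curves \cite{Moonen}. We use none of these steps, and deduce the theorem from the following criterion.

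\begin{thm}\label{thm:criterion}
Let $n\in\{7,9\}$ and let $A\to U$ be a non-isotrivial family of principally polarized abelian fourfolds. Let $(\Lambda,\psi)$ be the first integral homology of a fiber with its symplectic form, and let $T_0,T_1,T_\infty$ be the local monodromies. Assume that
\begin{enumerate}
\item[i)] $T_0^2=-1$ and $T_1^n=T_\infty^3=1$;
\item[ii)] the symmetric form $\psi(\,\cdot\,,T_0\,\cdot\,)$ has signature $(4,4)$.
\end{enumerate}
Then $A$ is a Shimura family of Mumford type with Shimura curve $\Delta(2,3,n)\backslash\HH$. This curve maps birationally onto its image in $\mathcal A_4$.
\end{thm}

The main observation is that the degree of the Hodge bundle need not be computed. By i) and ii), its product with $\operatorname{lcm}(3,n)$ is a positive integer, and by the Schwarz lemma this integer is at most $1$. So equality holds in the Schwarz lemma, which determines the period map. The three tensor factors in Mumford's construction then appear as the Galois conjugates of one matrix algebra. A second counting argument shows that the curves are smooth: the zeros of the discriminant at $t=0$ and $t=1$ use up its whole degree.

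Several ingredients come from earlier work. The substitutions in Table~\ref{tab}, apart from those in the rows 0a, are essentially the ones used for semistable reduction in \cite[\S4.2]{BHPS}; we verify them here. The upper bound on the degree is the Arakelov inequality \cite{Deligne}. Its relation to the Schwarz lemma is well known; see \cite{Schwarz} for a recent treatment of maps to Siegel space. The integrality is analogous to the discreteness of orbifold Toledo invariants \cite[\S6.2]{Botos}. Passing from equality to a tensor decomposition, and from there to a corestriction, is the strategy of \cite[Proposition 1.4 and Theorem 0.5]{VZ}. In our situation both passages have short direct proofs. Apart from textbook material and Mumford's construction itself, we use only two classical facts about triangle groups and Borel's density theorem, all stated in Section~\ref{subsec:triangle}.

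\subsection{Organization of the article}

Section~\ref{sec:background} collects background on Mumford's construction, triangle groups and discriminants. In Section~\ref{sec:families} we check that the two families satisfy the hypotheses of Theorem~\ref{thm:criterion}. Section~\ref{sec:proofs} proves that theorem and deduces Theorem~\ref{thm:main}. Section~\ref{sec:questions} raises two questions.

\section{Background}\label{sec:background}

\subsection{Abelian varieties of Mumford type}\label{subsec:mumford}

For $z\in\HH$ let $j_z\in\SL_2(\RR)$ be the complex structure on $\RR^2$ with $(-i)$-eigenvector $(z,1)^{\mathsf T}$. Then $j_{gz}=gj_zg^{-1}$ for $g\in\SL_2(\RR)$.

Let $K$ be a totally real cubic field with embeddings $\sigma_1,\sigma_2,\sigma_3$. Let $B$ be a quaternion algebra over $K$ that is split at $\sigma_1$ and ramified at $\sigma_2$ and $\sigma_3$. We use $\sigma_1$ to view $B$ inside $\Mat_2(\RR)$, and we put $B_k=B\otimes_{K,\sigma_k}\CC$. The corestriction $\Cor_{K/\QQ}(B)$ is a $\QQ$-form of $B_1\otimes B_2\otimes B_3\cong\Mat_8(\CC)$. It contains $\Nm(\beta)=\beta\otimes\beta\otimes\beta$ for every $\beta\in B$. The elements of $B$ of reduced norm $1$ define a $\QQ$-simple algebraic group $G'$ with $G'(\RR)=\SL_2(\RR)\times\SU(2)\times\SU(2)$.

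Mumford \cite[\S4]{Mumford} starts from an isomorphism $\Cor_{K/\QQ}(B)\cong\End(V)$ with $V\cong\QQ^8$, an arithmetic group $\Gamma\subset G'(\QQ)$, and a lattice $\Lambda\subset V$ stable under $\Nm(\Gamma)$. To $z\in\HH$ he attaches the torus $V_\RR/\Lambda$ with the complex structure $j_z\otimes1\otimes1$, polarized by a $G'$-invariant alternating form. This gives a family over the orbifold $[\Gamma\backslash\HH]$. Its very general fiber has Mumford--Tate group $\mathbb G_m\cdot\Nm(G')$ and endomorphism ring $\ZZ$.

We call a polarized family over $U$ a \emph{Shimura family of Mumford type}, with Shimura curve $\Gamma\backslash\HH$, if it is the pullback of such a family along a map $U\to[\Gamma\backslash\HH]$ that identifies $U$ with a dense open subset of $\Gamma\backslash\HH$.

For a symplectic lattice $(\Lambda,\psi)$ of rank $8$, let $\Sieg$ be the Siegel space of complex structures $J$ on $\Lambda_\RR$ polarized by $\psi$. In its bounded model, $\Sieg$ consists of the symmetric complex $4\times4$ matrices $M$ of operator norm less than $1$. The group $\Sp(\Lambda_\RR)$ acts transitively, and the stabilizer $\mathrm U(4)$ of $0$ acts by $M\mapsto gMg^{\mathsf T}$. The Hodge line bundle $\lambda=\det H^{1,0}$ is an equivariant Hermitian line bundle on $\Sieg$. It has a holomorphic frame of squared norm $\det(1-M\overline M)$.

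\begin{rem}\label{rem:signature}
Suppose that $T\in\Sp(\Lambda_\RR)$ satisfies $T^2=-1$ and commutes with $J\in\Sieg$. On its two eigenspaces in the complex vector space $(\Lambda_\RR,J)$, the map $T$ equals $J$ and $-J$ respectively. Since $\psi(\,\cdot\,,J\,\cdot\,)$ is definite, $\psi(\,\cdot\,,T\,\cdot\,)$ has signature $(4,4)$ if and only if the eigenvalues of $T$ on $(\Lambda_\RR,J)$ are $i,i,-i,-i$. The same then holds on the dual space $H^{1,0}$.
\end{rem}

\subsection{Triangle groups}\label{subsec:triangle}

From now on $n\in\{7,9\}$, $\Delta=\Delta(2,3,n)\subset\PSL_2(\RR)$, and $\Gamma$ is the preimage of $\Delta$ in $\SL_2(\RR)$. We identify $\Delta\backslash\HH$ with $\PP^1$ so that the elliptic points of orders $2,n,3$ lie over $0,1,\infty$. Put $N=\operatorname{lcm}(3,n)$, which is $21$ or $9$. If $\vol$ is the hyperbolic area form, then in both cases
\begin{equation}\label{eq:area}
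\int_{\Delta\backslash\HH}\vol=2\pi\Big(1-\frac12-\frac13-\frac1n\Big)=\frac{\pi}{N}.
\end{equation}
We will use three classical results.
\begin{itemize}
\item Let $K=\QQ(\zeta_n)^+$, a cyclic cubic field, and let $B/K$ be ramified exactly at $\sigma_2$ and $\sigma_3$. Then, after conjugation, $\Gamma$ is the norm one group of a maximal order of $B$ \cite[Table (3)]{Takeuchi}.
\item No Fuchsian group properly contains $\Delta$ \cite{Singerman}.
\item An arithmetic subgroup of a connected $\QQ$-simple group with noncompact real points is Zariski dense \cite{Borel}. Thus $\Gamma$ is Zariski dense in $G'_\CC=\SL_2^3$.
\end{itemize}

\subsection{Discriminants}

We consider polynomials of two shapes,
\[
\text{(H)}\quad F=y^2-g_{10}(x),\qquad\qquad \text{(T)}\quad F=3y^3+g_4(x)y+g_6(x),
\]
where $g_d=c_dx^d+\cdots$ has degree at most $d$. In case (H), $F$ defines a double cover of $\PP^1$. In case (T) it defines a cubic section of the cone $XZ=Y^2$, through $(X:Y:Z:W)=(x^2:x:1:y)$. Set
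\[
(\ell,\mu,\nu)=(c_{10},\,9,\,9)\ \text{ in case (H)},\qquad (\ell,\mu,\nu)=(4c_4^3+81c_6^2,\,10,\,5)\ \text{ in case (T)}.
\]
Critical points of $F\colon\CC^2\to\CC$ are always counted with multiplicity.

\begin{lem}\label{lem:disc}
If $\ell\neq0$, then $F$ has exactly $\mu$ critical points $q_1,\dots,q_\mu$. The expression
\[
D=\ell^{\nu}F(q_1)\cdots F(q_\mu)
\]
is a polynomial in the coefficients of $F$. Wherever this polynomial is nonzero, even if $\ell=0$, the projective curve defined by $F$ is smooth of genus $4$.
\end{lem}

\begin{proof}
In case (H), $D$ is a nonzero constant times the discriminant of $g_{10}$ as a binary form of degree $10$.

In case (T), put $E=z^6F(x/z,y/z^2)$. After the substitution $y=w^2$, the partial derivatives $E_x,E_y,E_z$ become forms of degrees $5,4,5$ in $x,w,z$. Let $R$ be their resultant. The curve misses the vertex of the cone, so if $R\neq0$ it is smooth, hence of genus $4$. On $z=0$ the first two forms are $x^3(4c_4w^2+6c_6x^2)$ and $9w^4+c_4x^4$, whose resultant is a nonzero constant times $\ell^2$. For $\ell\ne0$, Poisson's formula \cite[Chapter 3, Theorem 3.4]{CLO} says that $E_x$ and $E_y$ have $20$ common zeros $q$ in the chart $z=1$, and that
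\[
R=\Res\big(E_x|_{z=0},E_y|_{z=0}\big)^5\prod_qE_z(q).
\]
These zeros cover the critical points of $F$ twice, and $E_z=6F$ at each of them by Euler's identity. Hence there are $10$ critical points, and $R$ is a nonzero constant times $D^2$. Finally, $D$ is a rational function of the coefficients whose square is a polynomial, so it is a polynomial.
\end{proof}

\section{Degenerations of the families $C_{7,t}$, $C_{9,t}$}\label{sec:families}

The two families are defined by $F_7=y^2-tf$ and $F_9=3y^3+t(t-1)(3ay+b)$, where
\begin{align*}
a&=5x^4+6x^3+2tx+3t,\\
b&=(9-2t)x^6+22tx^5+21tx^4+(18t-14t^2)x^3+t^2x^2+6t^2x+6t^2-3t^3.
\end{align*}
They have shapes (H) and (T), with
\begin{equation}\label{eq:ell}
\ell_7=t\Big(t-\frac{27}{16}\Big),\qquad \ell_9=27t^2(t-1)^2(512t^2-608t+243).
\end{equation}
The next lemma contains everything else that we need from the equations.

\begin{lem}\label{lem:table}
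Each substitution in Table~\ref{tab} gives $F_n\in s^m\big(\bar F+s\,\CC[s,u,v]\big)$.
\end{lem}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|ccc|c|l}
$n$&row&$t$&$x$&$y$&$m$&$\bar F(u,v)$\\ \hline
$7$&0a&$s^2$&$u$&$sv$&$2$&$v^2+\frac{27}{16}u^{10}+\frac{567}{64}u^9$\\
&0b&$s^4$&$s^2u$&$s^{11}v$&$22$&$v^2+\frac{567}{64}u^9+\frac{189}4u^7+\frac{189}2u^5-108u^3+28u$\\
&1a&$1+s^7$&$u$&$v$&$0$&$v^2+\frac1{64}u(u+2)^7(44u^2-49u+14)$\\
&1b&$1+s^7$&$s^2u-2$&$s^7v$&$14$&$v^2-9u^7-3456$\\
&$\infty$&$s^{-3}$&$u/s$&$v/s^8$&$-16$&$v^2-u^{10}+84u^7-84u^4+28u$\\ \hline
$9$&0a&$s^3$&$su$&$s^3v$&$9$&$3v^3-9(2u^3+1)v-9u^6-18u^3-6$\\
&0b&$s^4$&$s^2u$&$s^7v-s^6(u^3+\frac u3)-s^4$&$18$&$-9v^2-3u^9+12u^7-18u^5+\frac{44}9u^3-3u$\\
&1a&$1+s^9$&$u$&$s^3v$&$9$&$3v^3+(u+1)^4(7u^2-6u+3)$\\
&1b&$1+s^9$&$s^3u-1$&$s^7v$&$21$&$3v^3+16u^4+16u$\\
&$\infty$&$s^{-3}$&$u/s$&$v/s^5$&$-15$&$3v^3+(15u^4+6u)v-2u^6-14u^3-3$
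\end{tabular}
\medskip
\caption{Limits of the two families at $t=0,1,\infty$.}\label{tab}
\end{table}

\begin{proof}
In rows 0a and $\infty$, and in row 0b for $n=7$, the substitution is monomial and one reads off the terms of lowest order in $s$. Rows 1a and 1b follow by Taylor expansion at $t=1$ from the identities
\begin{align*}
f|_{t=1}&=-\tfrac1{64}x(x+2)^7(44x^2-49x+14),\\
\partial_tf|_{t=1}&=\tfrac14x(x+2)^4(4x^5-32x^4-29x^3+11x^2+56x-28),\\
f|_{x=-2}&=8(t-1)^2(7t^2+74t+351)
\end{align*}
for $n=7$, and from
\begin{gather*}
a|_{t=1}=(x+1)^2(5x^2-4x+3),\qquad b|_{t=1}=(x+1)^4(7x^2-6x+3),\\
\partial_tb|_{t=1}\equiv16(x+1)\pmod{(x+1)^2}
\end{gather*}
for $n=9$. For the remaining row put $t=r^2$, $x=ru$, $y=r^2(rw-1)$ and $p=3u^3+u$. Then
\begin{align*}
a&=r^2(3+2pr+5u^4r^2),\\
b&=r^4\big(6+6pr+(p^2+15u^4-3)r^2+(22u^5-14u^3)r^3-2u^6r^4\big),\\
F_9&=-r^8(3w+p)^2+r^9(3w^3+9w-15u^4w-22u^5+14u^3)+O(r^{10}).
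\end{align*}
Now set $r=s^2$ and $w=sv-p/3$.
\end{proof}

We call $\bar F=0$ the \emph{limit curve} of a row. In rows 1a and 1b it is a cyclic cover of the $u$-line, so its geometry can be read off from the table. In row 1b it is smooth of genus $3$. In row 1a it has geometric genus $1$ and a single singular point. This point has the form $v^2=u^7$ or $v^3=u^4$, so it is a critical point of multiplicity $6$. In the coordinates of row 1a, every compact subset of the $(u,v)$-plane of row 1b shrinks to this point as $s\to0$.

\begin{prop}\label{prop:smooth}
The curves $C_{n,t}$, $t\in U$, and the limit curves of rows \textup{0b} and $\infty$ are smooth of genus $4$.
\end{prop}

\begin{proof}
Let $D_n\in\CC[t]$ be the polynomial that Lemma~\ref{lem:disc} attaches to $F_n$. For $s\neq0$ each substitution is an automorphism of the plane, and isolated critical points persist under small perturbations. So each critical point $q$ of $\bar F$ gives a critical value $s^m(\bar F(q)+o(1))$ of $F_n$ as $s\to0$. In rows 0a, 1a and $\infty$, the polynomial $\bar F$ has shape (H) or (T) with $\ell\neq0$. Each of these rows therefore accounts for all $\mu$ critical values.

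At $t=0$ we estimate eight critical values by row 0b and the other $\mu-8$ by row 0a. At $t=1$, row 1b gives the exact order of six critical values, and row 1a gives the exact order of the other $\mu-6$. In particular $D_n\neq0$. At $t=\infty$ we use the last row. Adding the contribution of $\ell_n^{\nu}$ from \eqref{eq:ell}, which is the first term in each sum, we obtain
\begin{align*}
\ord_0D_7&\geq9+8\cdot\tfrac{22}4+1\cdot\tfrac22=54,&
\ord_0D_9&\geq10+8\cdot\tfrac{18}4+2\cdot\tfrac93=52,\\
\ord_1D_7&=0+6\cdot\tfrac{14}7+3\cdot0=12,&
\ord_1D_9&=10+6\cdot\tfrac{21}9+4\cdot\tfrac99=28,\\
\deg D_7&\leq18+9\cdot\tfrac{16}3=66,&
\deg D_9&\leq30+10\cdot\tfrac{15}3=80.
\end{align*}
Since $54+12=66$ and $52+28=80$, all these inequalities are equalities and $D_n$ has no zero in $U$. This proves the claim for $C_{n,t}$.

If $\bar F$ vanished at one of its critical points in row 0b or $\infty$, the corresponding inequality would be strict. So these limit curves are smooth. The first is hyperelliptic with a defining polynomial of degree $9$, and Lemma~\ref{lem:disc} applies to the second. Both have genus $4$.
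\end{proof}

The exponents found here agree with the discriminants computed by machine in \cite[\S4.2]{BHPS}.

\begin{prop}\label{prop:monodromy}
The Jacobians of the curves $C_{n,t}$ satisfy the hypotheses of Theorem~\ref{thm:criterion}.
\end{prop}

\begin{proof}
Let $\Sigma$ be a compact subsurface of the smooth locus of a limit curve. Near $\Sigma$, the function $s$ is a submersion on the surface $s^{-m}F_n=0$. So $\Sigma$ moves in a continuous family of embeddings into the fibers over a small $s$-disc. The induced maps $\iota_s\colon H_1(\Sigma)\to H_1(C_{n,t})$ preserve intersection numbers, and the classes in their image are fixed when $s$ goes once around $0$.

In rows 0b and $\infty$ we can take $\Sigma$ of genus $4$, so that $\iota_s$ is onto. Row $\infty$ then gives $T_\infty^3=1$. Rows 1a and 1b provide subsurfaces of genus $1$ and $3$. Their images are disjoint for small $s$, so together they carry a symplectic basis. Hence $T_1^n=1$.

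In row 0b let $\Sigma$ be the part of the limit curve over a large disc centered at $u=0$. It has one boundary circle, so $\iota_s$ is an isomorphism. The map $(s,u,v)\mapsto(is,-u,iv)$ fixes $t$, $x$ and $y$. Therefore $\iota_{is}\circ\alpha_*=\iota_s$, where $\alpha(u,v)=(-u,iv)$. As $s$ makes a quarter turn, $t$ goes once around $0$, so $\iota_s$ identifies $T_0$ with $\alpha_*^{-1}$. Since $\alpha^2$ is the hyperelliptic involution, $T_0^2=-1$. On the differentials $u^k\,du/v$, $0\leq k\leq3$, the eigenvalues of $\alpha$ are $i,-i,i,-i$. Condition ii) follows from Remark~\ref{rem:signature}.

Finally, suppose that the Jacobians are isotrivial. By Torelli's theorem the family of curves then becomes constant, with some fiber $C$, after a finite base change. Every component of a special fiber of a regular model of a constant family is rational or birational to $C$. This contradicts row 1b, which exhibits a component of genus $3$.
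\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

In this section $A\to U$ is any family as in Theorem~\ref{thm:criterion}, and $V=\Lambda_\QQ$. We first extend its period map to $\HH$, then determine this map, and finally identify the rational structure.

\subsection{Descent to the triangle group}

Let $\gamma_0,\gamma_1,\gamma_\infty$ be loops around the punctures with $\gamma_0\gamma_1\gamma_\infty=1$, so that $\pi_1(U)$ is free on $\gamma_1,\gamma_\infty$. Let $\HH^\circ\subset\HH$ be the complement of the elliptic points. The covering $\HH^\circ\to U$ corresponds to a surjection $\pi_1(U)\to\Delta$. Its kernel $\pi_1(\HH^\circ)$ is normally generated by $\gamma_0^2$, $\gamma_1^n$ and $\gamma_\infty^3$.

We lift this surjection to $\Gamma$ by sending $\gamma_1$ and $\gamma_\infty$ to the lifts of odd order. Then $\gamma_0^2$ maps to $-1$, because every lift of an involution of $\PSL_2(\RR)$ has square $-1$. So $\pi_1(U)\to\Gamma$ is onto. In particular, \emph{$\Gamma$ is generated by elements of odd order}. The lift defines a map $U\to[\Gamma\backslash\HH]$.

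\begin{lem}\label{lem:descent}
The monodromy of $A$ factors through a homomorphism $\rho\colon\Gamma\to\Sp(\Lambda)$ with $\rho(-1)=-1$. The period map induces a nonconstant holomorphic map $J\colon\HH\to\Sieg$ with $J_{\gamma z}=\rho(\gamma)J_z\rho(\gamma)^{-1}$.
\end{lem}

\begin{proof}
By i), the monodromy and the lift both send $\gamma_0^2,\gamma_1^n,\gamma_\infty^3$ to $-1,1,1$. So they restrict to the same homomorphism $\pi_1(\HH^\circ)\to\{\pm1\}$, which proves the first claim. Since $\pm1$ acts trivially on $\Sieg$, the period map is single-valued on $\HH^\circ$. In the bounded model it extends over the elliptic points by Riemann's theorem. The new values lie in $\Sieg$ by the maximum principle.
\end{proof}

\subsection{The period map is diagonal}

\begin{prop}\label{prop:diagonal}
There is a $\psi$-orthogonal decomposition $V_\RR=(\RR^2)^{\oplus4}$ in which $J_z=j_z^{\oplus4}$ for all $z\in\HH$.
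\end{prop}

\begin{proof}
Let $c$ be the Chern form of $J^*\lambda$. Fix a point of $\HH$, identify $\HH$ with the unit disc by a coordinate $w$ vanishing there, and move the image of the point to the origin of the bounded model. Then $J$ becomes a power series $M(w)=\sum_{k\geq1}M_kw^k$. Write $|M|^2=\tr(M\overline M)$ for the squared Hilbert--Schmidt norm. At $w=0$ we have $\vol=2i\,dw\wedge d\bar w$ and
\[
c=-\frac i{2\pi}\,\partial\bar\partial\log\det(1-M\overline M)=\frac{|M_1|^2}{4\pi}\,\vol .
\]
Since $|M(w)|^2<4$ on the disc, Parseval's identity gives the Schwarz lemma in the form
\begin{equation}\label{eq:parseval}
\sum_{k\geq1}|M_k|^2\leq4 .
\end{equation}
Thus $0\leq c\leq\vol/\pi$ everywhere. Moreover $c$ is not identically zero, because $J$ is not constant. By \eqref{eq:area},
\begin{equation}\label{eq:squeeze}
0<N\int_{\Delta\backslash\HH}c\leq1 .
\end{equation}

The middle term is an integer. Indeed, $-1$ acts on $\lambda$ by $(-1)^4=1$, so $\Delta$ acts on $J^*\lambda$. A stabilizer of order $2$ acts trivially on the fiber over its fixed point, by ii) and Remark~\ref{rem:signature}. All other stabilizers have order dividing $N$. Hence $J^*\lambda^{N}$ descends to a line bundle on $\PP^1$. Its degree is the middle term of \eqref{eq:squeeze}, as one sees on the quotient of $\HH$ by a torsion-free subgroup of finite index in $\Delta$.

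This integer must be $1$, so $c=\vol/\pi$ at every point. Take $w=(z-i)/(z+i)$. Then $|M_1|^2=4$, and \eqref{eq:parseval} forces $M(w)=wM_1$. The four singular values of $M_1$ are at most $1$ and their squares sum to $4$, so $M_1$ is unitary. A symmetric unitary matrix has the form $gg^{\mathsf T}$ with $g\in\mathrm U(4)$. After a change of real symplectic basis we therefore have $M(w)=wI_4$. This is the orthogonal sum of four copies of the map $z\mapsto j_z$.
\end{proof}

\subsection{The families are of Mumford type}

Let $\phi\colon\Mat_2(\RR)\to\End(V_\RR)$ be the diagonal action on the decomposition of Proposition~\ref{prop:diagonal}, so that $\phi(j_z)=J_z$. For $\gamma\in\Gamma$ and $\beta\in\Mat_2(\RR)$ we have
\begin{equation}\label{eq:equivariant}
\rho(\gamma)\phi(\beta)\rho(\gamma)^{-1}=\phi(\gamma\beta\gamma^{-1}).
\end{equation}
Indeed, this holds for $\beta=j_z$ by Lemma~\ref{lem:descent}, and the $j_z$ generate the algebra $\Mat_2(\RR)$.

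Let $K$ and $B$ be as in Section~\ref{subsec:triangle}. Choose $\sigma\in\Aut(\CC)$ with $\sigma\sigma_1=\sigma_2$ and $\sigma\sigma_2=\sigma_3$, and let it act on $\End(V)\otimes_\QQ\CC$ through the second factor. For $k=1,2,3$, the ring homomorphism $\sigma^{k-1}\circ\phi|_B$ restricts to $\sigma_k$ on $K$. It therefore extends to a homomorphism of $\CC$-algebras
\[
\phi_k\colon B_k\longrightarrow\End(V_\CC).
\]
Since $\rho(\gamma)$ is rational, each $\phi_k$ satisfies \eqref{eq:equivariant}.

\begin{lem}\label{lem:commute}
The images of $\phi_1,\phi_2,\phi_3$ commute with each other.
\end{lem}

\begin{proof}
Let $\xi=\phi_k(\beta)$ with $k\in\{2,3\}$ and $\beta\in B$. The image of $\Gamma$ in $B_k$ lies in $\SU(2)$. By \eqref{eq:equivariant} for $\phi_k$, the conjugates of $\xi$ under $\rho(\Gamma)$ are therefore bounded. The elements $\phi(\gamma)\rho(\gamma)^{-1}$ are symplectic and commute with $J_i$, so they lie in a compact group. Hence the conjugates of $\xi$ under $\phi(\Gamma)$ are bounded. As $\Gamma$ is cocompact, so are its conjugates under $\phi(\SL_2(\RR))$.

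Along a unipotent one-parameter subgroup these conjugates vary polynomially, so they are constant. Such subgroups generate $\SL_2(\RR)$, which spans $\Mat_2(\RR)$. Thus $\phi_1(B)$ commutes with $\phi_2(B)$ and with $\phi_3(B)$. Applying $\sigma$ to the first of these relations shows that $\phi_2(B)$ commutes with $\phi_3(B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By Lemma~\ref{lem:commute}, the $\phi_k$ define a homomorphism of $\CC$-algebras
\[
\Phi\colon B_1\otimes B_2\otimes B_3\longrightarrow\End(V_\CC).
\]
Both sides are isomorphic to $\Mat_8(\CC)$, so $\Phi$ is an isomorphism. By \eqref{eq:equivariant}, the elements $\rho(\gamma)$ and $\Phi(\Nm\gamma)$ induce the same inner automorphism. Hence $\rho(\gamma)=\chi(\gamma)\Phi(\Nm\gamma)$ for a character $\chi$ of $\Gamma$. Taking determinants gives $\chi^8=1$. Since $\Gamma$ is generated by elements of odd order, $\chi=1$.

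As $\Gamma$ is Zariski dense in $\SL_2^3$, the set $\Nm(\Gamma)$ spans $B_1\otimes B_2\otimes B_3$ over $\CC$. It therefore spans $\Cor_{K/\QQ}(B)$ over $\QQ$. Its image $\rho(\Gamma)$ lies in $\End(V)$, so $\Phi$ restricts to an isomorphism $\Cor_{K/\QQ}(B)\cong\End(V)$. Under this isomorphism,
\[
\rho(\gamma)=\Nm(\gamma),\qquad J_z=j_z\otimes1\otimes1 .
\]
The lattice $\Lambda$ is stable under $\Gamma$, and $\psi$ is $G'$-invariant by density. These are the data of Section~\ref{subsec:mumford}. Thus $A$ is the pullback of Mumford's family along $U\to[\Gamma\backslash\HH]$, and its Shimura curve is $\Gamma\backslash\HH=\Delta\backslash\HH$.

It remains to prove birationality. The stabilizer in $\Sp(\Lambda)$ of the embedded disc $J(\HH)$ acts on $\HH$ through a Fuchsian group containing $\Delta$, hence through $\Delta$. Each of the countably many other translates of $J(\HH)$ meets it in a discrete set. So $\Delta\backslash\HH\to\mathcal A_4$ is injective outside a countable set, and is birational onto its image.
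\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The curves are smooth of genus $4$ by Proposition~\ref{prop:smooth}. By Proposition~\ref{prop:monodromy}, Theorem~\ref{thm:criterion} applies to their Jacobians.
\end{proof}

\section{Further questions}\label{sec:questions}

The equations in Theorem~\ref{thm:main} were found by interpolating numerically computed CM points \cite[\S3]{BHPS}, whereas our proof uses only their degenerations. Can the equations be derived directly from those degenerations?

The argument for \eqref{eq:squeeze} is special to $n=7,9$. The Shimura curve for $\Delta(2,3,11)$ discussed in \cite[\S2.3]{BHPS} parametrizes abelian varieties of dimension $16$, and there the same estimate bounds the corresponding integer by $20$ instead of $1$. Is that family still characterized by its local monodromies?

\end{document}
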